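\documentclass{amsart}

\usepackage{amssymb, enumerate}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\newtheorem*{maintheorem}{Main theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{\mathcal{A}}
\newcommand\cO{\mathcal{O}}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bA{\mathbb{A}}
\newcommand\GL{\mathrm{GL}}
\newcommand\id{\mathrm{id}}
\newcommand\univ[1]{\Pi_{#1/\kappa}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\vect}{Vect}
\DeclareMathOperator{\rep}{Rep}
\DeclareMathOperator{\efin}{EFin}
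\DeclareMathOperator{\fib}{Fib}
\DeclareMathOperator{\cha}{char}

\begin{document}

\title[Nori's correspondence for fibered categories]{A short proof of Nori's correspondence\\ for fibered categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borne and Vistoli proved that a pseudo-proper fibered category is inflexible exactly when its essentially finite bundles form a tannakian category, and that these bundles are then the representations of its fundamental gerbe. We give a shorter and more elementary proof, over an arbitrary field. A chain condition on invariant ideals, together with Noether normalization, takes the place of geometric invariant theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a vector bundle on a scheme $X$ over a field $\kappa$. A polynomial in $\NN[x]$ can be evaluated at $E$ by means of direct sums and tensor products, and $E$ is called \emph{finite} when two different polynomials give isomorphic bundles. For $X$ proper, reduced, connected and pointed, Nori \cite{nori} showed that the finite bundles generate a tannakian category, whose group classifies the pointed torsors on $X$ under finite group schemes.

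Borne and Vistoli \cite{bv} extended this to fibered categories without a base point. The group becomes a profinite gerbe $\univ X$, the \emph{fundamental gerbe}. Properness is weakened to \emph{pseudo-properness}, which essentially asks that vector bundles have finite-dimensional spaces of sections. Instead of being reduced and connected, $X$ is required to be \emph{inflexible}, meaning that its image in any finite stack is a gerbe. A vector bundle is \emph{essentially finite} when it is the kernel of a map of finite bundles, and $\efin X$ denotes the category of such bundles. The purpose of this paper is to give a simpler proof of their main result \cite[Theorems 7.9 and 7.13]{bv}.

\begin{maintheorem}[Borne--Vistoli]
The following hold for every pseudo-proper fibered category $X$ over $\kappa$.
\begin{enumeratea}
\item $\efin X$ is tannakian over $\kappa$ precisely when $X$ is inflexible.
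\item In that case $\univ X$ exists, and pullback is an equivalence of tannakian categories $\rep\univ X \simeq \efin X$.
\item If moreover $\cha\kappa = 0$, all objects of $\efin X$ are finite.
\end{enumeratea}
\end{maintheorem}

The main difficulty is to show that a finite bundle $E$, of rank $r$ say, is pulled back from a finite stack. Nori's method depends on semistability along curves, which is not available here. In \cite{bv} the equation satisfied by $E$ is viewed as a morphism from $X$ to a stack $[I/\GL_r]$ with $I$ affine. The stabilizers are shown to be finite by excluding subgroups $\mathbb{G}_{\mathrm a}$ and $\mathbb{G}_{\mathrm m}$. The geometric reductivity of $\GL_r$ (Haboush's theorem) then provides a geometric quotient, which confines $X$ to one orbit, and a theorem of SGA~3 on quasi-sections provides a finite presentation. For complex analytic spaces there is also a short argument of Biswas and O'Sullivan \cite{bo}; it rests on the splitting theorem of Andr\'e, Kahn and O'Sullivan, a result in characteristic~$0$.

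We keep the morphism to $[I/\GL_r]$, and need none of the other ingredients. Let $Y$ be the image of $X$. Our main observation is that there is \emph{one} vector bundle $W$ on $Y$ such that \emph{every} coherent ideal of $\cO_Y$ is a quotient of a sum of copies of $W$. As $\Hom(W,\cO_Y)$ is finite-dimensional, these ideals satisfy the descending chain condition. So there are only finitely many orbits, and a fiber of a Noether normalization is a finite flat cover of $Y$. The finiteness of the action comes from a single matrix identity. This is the content of Section~\ref{sec:finite-bundles}.

The rest of the proof becomes shorter as well. Section~\ref{sec:finite-stacks} contains two facts on finite stacks. In Section~\ref{sec:inflexible} we deduce from them that $X$ is inflexible when $\efin X$ is tannakian, the reason being that a nonzero linear map has nonzero tensor square. In Section~\ref{sec:tannaka} we complete the proof, obtaining $\univ X$ as the gerbe of fiber functors of $\efin X$. Thus we need neither Nori-reduced morphisms nor the results of \cite[\S 3]{bv} on limits of gerbes. (These also give the existence of $\univ X$ when $X$ is not pseudo-proper, a separate theorem that we do not reprove.)

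No result of \cite{bv} is assumed. Besides textbook algebra and descent theory we use only Tannaka duality, on which the original proof also relies.

\subsection*{Acknowledgments} Several ideas are borrowed. The stack $[I/\GL_r]$, the use of the regular bundle, and the factorization in Proposition~\ref{prop:stein} are adapted from \cite[\S 7]{bv}, and Lemma~\ref{lem:finite} is essentially Nori's. The absence of tensor nilpotent arrows appears as a reducedness condition in \cite[\S 2]{bo}. Producing finite flat covers of quotient stacks by slicing is a familiar technique, see \cite{kv}. Further attributions are given in the text.

\section{Conventions}\label{sec:conventions}

Fibered categories are fibered in groupoids over the category of affine $\kappa$-schemes; one is \emph{non-empty} if it has an object over a non-empty scheme. Vector bundles have constant finite rank, and $\vect X$ is the category of vector bundles on $X$. For a gerbe $\Phi$ we write $\rep\Phi$ for $\vect\Phi$. The pullback of a bundle $V$ to $X$ is often denoted by $V_X$. A sequence in $\vect X$ is \emph{exact} if it is exact on every affine scheme mapping to $X$. This notion is stable under pullback, and an exact sequence $0\to E\to E_1\to E_2$ makes $E$ the kernel of $E_1\to E_2$ in $\vect X$.

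A fibered category $X$ is \emph{pseudo-proper} if $\dim_\kappa\HH^0(X,E)<\infty$ for all $E$ in $\vect X$, and some quasi-compact scheme maps to $X$ by a representable, faithfully flat, quasi-compact and quasi-separated morphism. The second condition serves here only to make $\vect X$ essentially small.

Let $X\to Y'$ be a morphism to an algebraic stack. The sum of all quasi-coherent ideals of $\cO_{Y'}$ that generate the zero ideal on $X$ defines the smallest closed substack $Y\subseteq Y'$ through which the morphism factors. We call $Y$ the \emph{image} of $X$. For every vector bundle $V$ on $Y$,
\begin{equation}\label{eq:image}
\HH^0(Y,V)\longrightarrow\HH^0(X,V_X)\quad\text{is injective,}
\end{equation}
because $X$ maps into the zero locus of any section in the kernel.

A \emph{fiber functor} over a $\kappa$-scheme $S$ is an exact $\kappa$-linear tensor functor with values in $\vect S$. A \emph{tannakian category} is an essentially small $\kappa$-linear rigid abelian symmetric tensor category with $\End(\mathbf 1)=\kappa$, which has a fiber functor over some extension field of $\kappa$. Its fiber functors over non-empty schemes are faithful \cite[2.10]{deligne}. An \emph{affine gerbe} is an fpqc gerbe over $\kappa$ with affine diagonal. Tannaka duality is the following statement \cite[1.12 and \S 3]{deligne}.

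\begin{theorem}[Saavedra Rivano, Deligne]\label{thm:duality}
The fiber functors of a tannakian category $\cA$ form an affine gerbe $\fib\cA$, and evaluation $\cA\to\rep\fib\cA$ is an equivalence. For an affine gerbe $\Phi$, the category $\rep\Phi$ is tannakian, and $\xi\mapsto\xi^*$ is an equivalence $\Phi\to\fib\rep\Phi$.
\end{theorem}

\section{Finite stacks}\label{sec:finite-stacks}

\begin{definition}
An algebraic stack $\Gamma$ over $\kappa$ is \emph{finite} if there is a finite faithfully flat morphism $\rho\colon T\to\Gamma$ from a finite $\kappa$-scheme; equivalently, if it is presented by a flat groupoid of finite $\kappa$-schemes. If it is also a gerbe over $\kappa$, it is a \emph{finite gerbe}.
\end{definition}

A finite stack has finite diagonal, and its underlying space is finite and discrete. Products and closed substacks of finite stacks are finite. After repeating the part of $T$ over each component of $\Gamma$ a suitable number of times, we may assume that $\rho$ has constant degree $n\geq1$. We then call $R=\rho_*\cO_T$ a \emph{regular bundle} of $\Gamma$.

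\begin{proposition}\label{prop:regular}
Let $V$ be a vector bundle of rank $m$ on $\Gamma$.
\begin{enumeratea}
\item We have $V\otimes R\simeq R^{\oplus m}$, and this bundle is finite.
\item There is an exact sequence $0\to V\to R^{\oplus m}\to R^{\oplus mn}$. If $\cha\kappa=0$, then $V$ is a direct summand of $R^{\oplus m}$.
\item Every coherent sheaf $F$ on $\Gamma$ is a quotient of a finite sum of copies of $R$.
\end{enumeratea}
\end{proposition}

\begin{proof}
(a): Vector bundles on $T$ are free, so $V\otimes R=\rho_*\rho^*V\simeq R^{\oplus m}$. In particular $R\otimes R\simeq R^{\oplus n}$, so the polynomials $x^2$ and $mnx$ agree on $R^{\oplus m}$.

(b): Take the sequence $0\to V\to V\otimes R\to V\otimes R\otimes R$ of faithfully flat descent. In characteristic $0$, the trace divided by $n$ splits $\cO_\Gamma\to R$.

(c): The sheaf $F$ is a quotient of $F\otimes R^\vee\otimes R=\rho_*\rho^*(F\otimes R^\vee)$. Write $\rho^*(F\otimes R^\vee)$ as a quotient of a free sheaf of finite rank, and apply the exact functor $\rho_*$.
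\end{proof}

The next fact is obtained by Tannaka duality within the proof of \cite[Theorem 7.13]{bv}; see also \cite[Theorem 4.4]{tz}. Here is a direct argument.

\begin{proposition}\label{prop:gerbe}
A reduced finite stack $\Gamma$ with $\HH^0(\Gamma,\cO)=\kappa$ is a gerbe.
\end{proposition}

\begin{proof}
Being connected, $\Gamma$ has a single point. As it is reduced, $\cO_\Gamma$ is a simple coherent sheaf, with endomorphism ring $\kappa$. Let $K$ be a finite extension of $\kappa$ with $\Gamma(K)\neq\emptyset$. Every coherent subsheaf of $\cO_\Gamma\otimes_\kappa K$ is a sum of copies of $\cO_\Gamma$, hence has the form $\cO_\Gamma\otimes_\kappa L$ for a $\kappa$-subspace $L\subseteq K$. If the subsheaf is an ideal, then so is $L$. Thus $0$ and $\cO$ are the only coherent ideals on $\Gamma_K$.

Applying this to Fitting ideals, we see that every coherent sheaf on $\Gamma_K$ is locally free of constant rank. A section $x\colon\spec K\to\Gamma_K$ is a finite morphism with $x_*\cO\neq0$, so it is faithfully flat. Hence all objects of $\Gamma_K$ are fppf locally isomorphic to $x$, and $\Gamma$ is a gerbe.
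\end{proof}

\section{Inflexible fibered categories}\label{sec:inflexible}

\begin{definition}
A non-empty fibered category is \emph{inflexible} if each of its morphisms to a finite stack factors through a closed substack that is a gerbe over $\kappa$.
\end{definition}

We begin with a form of Stein factorization.

\begin{proposition}\label{prop:stein}
Let $X$ be inflexible and pseudo-proper. Every morphism $X\to\Gamma$ to a finite stack factors through a morphism $g\colon X\to\Delta$ to a finite gerbe such that $g^*\colon\rep\Delta\to\vect X$ is fully faithful.
\end{proposition}

\begin{proof}
Let $R=\rho_*\cO_T$ be a regular bundle of $\Gamma$. A basis $s_1,\dots,s_h$ of $\HH^0(X,R_X)$ lifts $X\to\Gamma$ to the total space of $R^{\oplus h}$. Let $\Delta$ be the image of $X$ in this total space, and $g\colon X\to\Delta$ the induced morphism. The map
\[
\HH^0(\Delta,R_\Delta)\longrightarrow\HH^0(X,R_X)
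\]
is injective by \eqref{eq:image}, and surjective because the tautological sections go to the $s_i$. Its source is the coordinate ring of the affine scheme $T\times_\Gamma\Delta$, which is therefore finite. So $\Delta$ is a finite stack with regular bundle $R_\Delta$. Proposition~\ref{prop:regular}(b) now shows that $\HH^0(\Delta,V)\to\HH^0(X,V_X)$ is bijective for every vector bundle $V$ on $\Delta$. Taking $V=V_1^\vee\otimes V_2$, we see that $g^*$ is fully faithful.

By hypothesis $g$ factors through a closed subgerbe of $\Delta$. By Proposition~\ref{prop:regular}(c), its ideal is the image of a map of vector bundles $u\colon V\to\cO_\Delta$. Then $g^*u=0$, so $u=0$, and the subgerbe is all of $\Delta$.
\end{proof}

The following criterion gives one implication in part (a) of the main theorem.

\begin{proposition}\label{prop:converse}
Let $X$ be a fibered category. If some full tensor subcategory $\cA\subseteq\vect X$ containing the finite bundles is tannakian, then $X$ is inflexible.
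\end{proposition}

\begin{proof}
We have $\HH^0(X,\cO)=\End(\cO_X)=\kappa$; in particular $X$ is non-empty. Let $f\colon X\to\Gamma$ be a morphism to a finite stack, and replace $\Gamma$ by the image of $X$. Then $\HH^0(\Gamma,\cO)=\kappa$ by \eqref{eq:image}. By Proposition~\ref{prop:gerbe} it remains to see that $\Gamma$ is reduced.

Let $J\subseteq\cO_\Gamma$ be a coherent ideal with $J^2=0$. By Proposition~\ref{prop:regular} it is the image of a map $u\colon V\to\cO_\Gamma$ with $V$ a finite bundle, and $u\otimes u=0$. The arrow $f^*u$ lies in $\cA$. A fiber functor over a field sends it to a linear map whose tensor square is zero, that is, to zero. Hence $f^*u=0$, so $u=0$ by \eqref{eq:image}, and $J=0$.
\end{proof}

\section{Finite vector bundles}\label{sec:finite-bundles}

In this section $X$ is non-empty and pseudo-proper. Our aim is the following.

\begin{theorem}\label{thm:key}
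Every finite vector bundle on $X$ is the pullback of a vector bundle on a finite stack.
\end{theorem}

The direct summands of vector bundles on $X$ form a $\kappa$-linear category with split idempotents and finite-dimensional $\Hom$ spaces. So the Krull--Schmidt theorem applies: each object is a finite sum of indecomposables, unique up to order and isomorphism.

\begin{lemma}\label{lem:finite}
For a vector bundle $E$ on $X$, the following are equivalent.
\begin{enumeratea}
\item $E$ is finite.
\item $E^{\otimes d}$ is a direct summand of $q(E)$ for some $d\geq1$ and $q\in\NN[x]$ with $\deg q<d$.
\item There is a vector bundle $C$ such that each $E^{\otimes a}$, $a\geq0$, is a direct summand of a finite sum of copies of $C$.
\end{enumeratea}
The implication from \textup{(b)} to \textup{(c)} holds on any fibered category.
\end{lemma}

\begin{proof}
Given (a), multiply the two polynomials by $x$ and cancel their common terms by Krull--Schmidt. They then have different degrees, which gives (b). Given (b), take $C=\bigoplus_{i<d}E^{\otimes i}$ and use induction on $a$. Given (c), only finitely many indecomposables occur in the $E^{\otimes a}$, so the vectors of multiplicities satisfy a non-trivial linear relation over $\ZZ$; this is (a).
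\end{proof}

Let us prove Theorem~\ref{thm:key}. Let $E$ be finite of rank $r$; we may assume $r\geq1$. Choose $d$ and $q$ as in Lemma~\ref{lem:finite}(b), and put $V=\kappa^r$, $G=\GL(V)$ and
\[
M=\Hom\bigl(V^{\otimes d},q(V)\bigr)\oplus\Hom\bigl(q(V),V^{\otimes d}\bigr).
\]
Let $I$ be the closed subscheme of the affine space $M$ consisting of the pairs $(u,v)$ with $vu=\id$. The stack $[I/G]$ classifies vector bundles $E'$ of rank $r$ with maps $E'^{\otimes d}\to q(E')\to E'^{\otimes d}$ composing to the identity. So we have a morphism $X\to[I/G]$. Its image has the form $Y=[Z/G]$, for a $G$-stable closed subscheme $Z=\spec A$ of $I$.

For a representation $F$ of $G$, write $F_Y$ for the bundle on $Y$ given by the equivariant module $F\otimes A$. Then $E$ is the pullback of $V_Y$, so it suffices to show that $Y$ is a finite stack. We need two facts.

\begin{lemma}\label{lem:action}
The morphism $G\times Z\to Z\times Z$, $(\gamma,z)\mapsto(\gamma z,z)$, is finite.
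\end{lemma}

\begin{lemma}\label{lem:dcc}
The $G$-stable ideals of $A$ satisfy the descending chain condition.
\end{lemma}

We first show how they imply the theorem. Put $N=r^2=\dim G$. For a closed point $z\in Z$, the orbit map $G_{\kappa(z)}\to Z$ is finite by Lemma~\ref{lem:action}. Its image is defined by a $G$-stable ideal $J_z$, contained in the maximal ideal of $z$, with $\dim A/J_z=N$. By Lemma~\ref{lem:dcc} there is a minimal element among the finite intersections of the $J_z$. It lies in every maximal ideal, so it is nilpotent. Therefore $\dim Z=N$.

By Noether normalization there is a finite morphism $\nu\colon Z\to\bA^N$. Consider the morphism of $Z$-schemes
\[
\psi\colon G\times Z\longrightarrow\bA^N\times Z,\qquad(\gamma,z)\longmapsto\bigl(\nu(\gamma z),z\bigr).
\]
It is finite by Lemma~\ref{lem:action}. Over each point of $Z$ it is a finite morphism between smooth irreducible varieties of the same dimension, hence faithfully flat \cite[Theorem 23.1]{matsumura}. Since $G\times Z$ is flat over $Z$, the fiberwise criterion for flatness \cite[11.3.10]{ega} shows that $\psi$ is faithfully flat.

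Now $T=\nu^{-1}(0)$ is a finite $\kappa$-scheme. The base change of $T\to Y$ along the cover $Z\to Y$ is the projection
\[
\{(\gamma,z)\mid\gamma z\in T\}=\psi^{-1}(0\times Z)\longrightarrow Z,
\]
which is also a base change of $\psi$. So $T\to Y$ is finite and faithfully flat, and $Y$ is a finite stack.

\begin{proof}[Proof of Lemma~\ref{lem:action}]
Write $z=(u,v)$ and $\gamma z=(u',v')$. Then $v'q(\gamma)=\gamma^{\otimes d}v$, and composing with $u$ gives
\[
\gamma^{\otimes d}=v'\,q(\gamma)\,u .
\]
Thus every monomial of degree $d$ in the entries of $\gamma$ is an $A\otimes A$-linear combination of monomials of lower degree, and these entries generate a finite $A\otimes A$-algebra. Exchanging $z$ and $\gamma z$, we get the same for the entries of $\gamma^{-1}$. Together they generate the coordinate ring of $G\times Z$ over $A\otimes A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dcc}]
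Call a representation of $G$ \emph{tensorial} if it is a finite direct sum of representations $V^{\otimes a}\otimes(V^\vee)^{\otimes b}$. This class is closed under tensor products and duals, and contains $M$. By construction $V_Y^{\otimes d}$ is a direct summand of $q(V_Y)$. Let $C$ be the bundle on $Y$ given by Lemma~\ref{lem:finite}(c) for $V_Y$, and set $W=C\otimes C^\vee$. For every tensorial $F$, the bundle $F_Y$ is then a direct summand of a sum of copies of $W$.

Next, every subrepresentation $S$ of a tensorial representation $F$ is a quotient of a tensorial representation. Indeed, if $s=\dim S\geq1$, we have
\[
S\simeq\det S\otimes{\textstyle\bigwedge^{s-1}}S^\vee .
\]
The second factor is a quotient of $(F^\vee)^{\otimes(s-1)}$. The first is a character of $\GL(V)$, hence a power of $\det V$ or $\det V^\vee$, hence a quotient of a tensor power of $V$ or $V^\vee$.

Let $J\subseteq A$ be a $G$-stable ideal. The ring $A$ is the union of the images of the tensorial representations $\bigoplus_{i\leq k}(M^\vee)^{\otimes i}$. Since $J$ is finitely generated, it is generated by the image of a subrepresentation of one of them. By the two previous paragraphs $J$, seen as an ideal of $\cO_Y$, is a quotient of a sum of copies of $W$. So $J$ is determined by the subspace
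\[
\Hom_Y(W,J)\subseteq\Hom_Y(W,\cO_Y).
\]
By \eqref{eq:image} the space on the right embeds in $\HH^0(X,W_X^\vee)$, which is finite-dimensional. The lemma follows.
\end{proof}

The proof of Theorem~\ref{thm:key} is now complete.

\begin{remark}
That representations of $\GL(V)$ are quotients of tensorial ones is known; in \cite[Example 2.1.7]{ceop} it is derived from the theory of tilting modules. The device with exterior powers used above is classical in the theory of linear algebraic groups, see for example \cite{bhm}.
\end{remark}

\section{The fundamental gerbe and its representations}\label{sec:tannaka}

\begin{definition}
A gerbe is \emph{profinite} if it is a cofiltered limit of finite gerbes. A morphism $X\to\Pi$ to a profinite gerbe is a \emph{fundamental gerbe} of $X$ if $\Hom(\Pi,\Gamma)\to\Hom(X,\Gamma)$ is an equivalence for all finite stacks $\Gamma$.
\end{definition}

This property passes to limits in $\Gamma$, so it determines $X\to\Pi$ up to equivalence. We write $\Pi=\univ X$.

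\begin{theorem}\label{thm:tannaka}
Let $X$ be inflexible and pseudo-proper. Then $\efin X$ is tannakian, its gerbe of fiber functors is a fundamental gerbe of $X$, and pullback gives a tensor equivalence $\rep\univ X\simeq\efin X$. If $\cha\kappa=0$, all objects of $\efin X$ are finite.
\end{theorem}

A finite bundle $E$ is the kernel of $E\to0$, so Proposition~\ref{prop:converse} applies whenever $\efin X$ is tannakian. The main theorem is therefore the conjunction of that proposition and Theorem~\ref{thm:tannaka}.

\begin{proof}
For each morphism $g\colon X\to\Delta$ to a finite gerbe with $g^*$ fully faithful, let $\cA_g\subseteq\vect X$ be the essential image of $g^*$. Applying Proposition~\ref{prop:stein} to $X\to\spec\kappa$ and to products $X\to\Delta_1\times\Delta_2$, we see that the $\cA_g$ form a non-empty directed family. By the same proposition, their union $\cA$ is the full subcategory of all bundles pulled back from finite stacks.

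Each $\cA_g\simeq\rep\Delta$ is tannakian, and restriction to any affine scheme over $X$ is a fiber functor on it. Since $X$ is non-empty, one of these functors is faithful. So a sequence is exact in $\cA_g$ if and only if it is exact in the sense of Section~\ref{sec:conventions}. It follows that the inclusions among the $\cA_g$ are exact, and that $\cA$ is tannakian, with the same description of its exact sequences. In particular $\cA$ is closed under kernels in $\vect X$.

By Theorem~\ref{thm:key} the finite bundles lie in $\cA$, hence $\efin X\subseteq\cA$. The opposite inclusion follows from Proposition~\ref{prop:regular}(a) and (b). In characteristic $0$ the same proposition shows that every object of $\cA$ is a direct summand of a finite bundle. It is then finite, because condition (c) of Lemma~\ref{lem:finite} is inherited by direct summands.

Set $\Pi=\fib\cA$. A fiber functor on $\cA$ is a compatible system of fiber functors on the $\cA_g$, so $\Pi\simeq\varprojlim\fib\cA_g$. By Theorem~\ref{thm:duality} each $\fib\cA_g$ is a finite gerbe, so $\Pi$ is a profinite gerbe. Sending an object $\xi$ of $X$ to $\xi^*$ defines a morphism $\pi\colon X\to\Pi$, and the composite
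\[
\cA\simeq\rep\Pi\xrightarrow{\ \pi^*\ }\vect X
\]
is the inclusion. Thus $\pi^*$ is a tensor equivalence of $\rep\Pi$ with $\cA=\efin X$.

It remains to check that $\Hom(\Pi,\Gamma)\to\Hom(X,\Gamma)$ is an equivalence for every finite stack $\Gamma$. Suppose first that $\Gamma$ is a gerbe. By Theorem~\ref{thm:duality}, the two sides are the groupoids of exact $\kappa$-linear tensor functors from $\rep\Gamma$ to $\rep\Pi\simeq\cA$ and to $\vect X$ respectively. These agree, since every bundle pulled back from $\Gamma$ lies in $\cA$.

In general, distinct closed subgerbes of $\Gamma$ are disjoint, because a gerbe has no proper non-empty closed substack. So for every inflexible $X'$ we have
\[
\Hom(X',\Gamma)=\coprod_{\Gamma'}\Hom(X',\Gamma'),
\]
where $\Gamma'$ runs over the closed subgerbes of $\Gamma$. This applies to $X$, and also to $\Pi$, which is inflexible by Proposition~\ref{prop:converse} since $\vect\Pi$ is tannakian. We are thus reduced to the case of a gerbe.
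\end{proof}

\begin{remark}
Following \cite{bv}, we took the kernels defining $\efin X$ in $\vect X$. The proof is unchanged if one uses instead the vector bundles that are kernels in the category of $\cO_X$-modules: an exact sequence in our sense gives a kernel in both categories, and Proposition~\ref{prop:converse} does not involve kernels.
\end{remark}

\end{document}
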